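\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\def\Set{{\mathsf{Set}}}
\def\Pos{{\mathsf{Pos}}}
\def\op{{\mathit{op}}}
\def\colim{\mathop{\mathrm{colim}}\nolimits}
\def\Homeo{\mathrm{Homeo}}
\def\Aut{\mathrm{Aut}}
\def\J{\mathscr{J}}
\def\K{\mathscr{K}}
\def\LL{\mathbb{L}}
\def\UU{\mathbb{U}}
\def\wh#1{\widehat{#1}}
\def\ol#1{\overline{#1}}

\begin{document}

\title{The Structure of Functors with Relation Liftings}
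\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A set functor lifts to relations iff it preserves weak pullbacks, and
  a functor on posets iff it preserves exact squares. We describe all
  accessible functors that pass these tests. Over posets they are the
  retracts of lax colimits of oplax colimits of powers. Over sets they
  are generated from powers by coproducts, filtered colimits and group
  quotients. Finitary set functors with countable fibres that lift are,
  in a unique way, sums of functors $C(K,-)/G$, where $K$ is a
  metrizable Stone space and $G$ a closed group of homeomorphisms. This
  extends Joyal's equivalence between species and analytic functors, and
  it fails at cardinality $\aleph_1$. As an application we remove a
  hypothesis from Moss's logic over posets.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
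\label{sec:intro}

Relation lifting defines simulation and bisimulation for the coalgebras
of a functor $T$, and it gives Moss's modality $\nabla$ its meaning
\cite{rutten,moss}. Much of coalgebra is therefore developed under the
hypothesis that a lifting exists. A set functor has a locally monotone
lifting iff it preserves weak pullbacks \cite{barr,ckw}. B\'{\i}lkov\'{a},
Kurz, Petri\c{s}an and Velebil \cite{bkpv} proved that a functor on posets
has one iff it preserves exact squares, which they call the
Beck-Chevalley Condition (BCC).

These criteria test a given functor. They do not say what the functors
that pass look like. For a stronger condition this is known. By Joyal's
theorem \cite{joyal}, the finitary set functors preserving weak
\emph{wide} pullbacks are the analytic ones,
\begin{equation}\label{eq:analytic}
  TX=\coprod_i X^{n_i}/G_i ,
\end{equation}
where $G_i$ permutes the finite set $n_i$ of positions. Ad\'{a}mek and
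Velebil \cite{av} extended this to accessible functors. But
\eqref{eq:analytic} excludes the finite powerset and distribution
functors, the main examples for which relation lifting is used. For
binary weak pullbacks and for exact squares we know of no comparable
description in the literature. This paper gives one in both cases.

Over posets, the lowerset and upperset functors arise from the powers
$X^A$ by two dual constructions, the lax and the oplax colimit. We show
that one use of each, followed by a retraction, produces \emph{every}
accessible functor satisfying the BCC (Theorem~\ref{th:pos}).

Over sets, the accessible functors that lift are generated from the
powers by coproducts, filtered colimits and quotients by group actions
(Theorem~\ref{th:set}). Under a countability condition, met by all
analytic functors and by all finitary functors that preserve finite sets,
there is a unique normal form
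\begin{equation}\label{eq:stone}
  TX=\coprod_i C(K_i,X)/G_i
\end{equation}
(Theorem~\ref{th:species}). Here $K_i$ is a metrizable Stone space,
$C(K_i,X)$ is the set of locally constant maps, and $G_i$ is a closed
group of homeomorphisms. So Joyal's theorem holds for weak pullbacks once
the positions are allowed to form a Stone space. For nonempty finite
subsets they form the Cantor space. The countability condition cannot be
dropped (Proposition~\ref{prop:aleph1}).

Section~2 fixes notation and shows how to compose couplings. Sections~3
and~4 prove the structure theorems for posets and for sets, and Section~5
proves the classification~\eqref{eq:stone}. Section~6 contains examples
and the counterexample. Section~7 applies the results to Moss's logic.

\medskip\noindent
{\bf Related work.}
The closest results are those of \cite{joyal,av}. Weak pullback
preservation is characterised in terms of a given equational presentation
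in \cite{agt}. For accessible set functors it is even equivalent to the
existence of a lifting that need not be locally monotone \cite{ghnsw}.

The tool of Section~4.A is not new. It is Fra\"{\i}ss\'{e}'s construction,
in the projective form of Irwin and Solecki \cite{is} and the categorical
form of Kubi\'{s} \cite{kubis}; see \cite{caramello} for the associated
Galois theory. We include the short proofs. A monoid-valued functor
preserves weak pullbacks iff the monoid is positive and refinable
\cite{gs}. For these functors the existence part of \eqref{eq:stone}
corresponds to the known representation of countable refinement monoids
on Boolean algebras \cite{dobbertin,wehrung}. Our counterexample uses an
inverse system of the kind found by Higman and Stone \cite{hs}.

\section{Exact squares and couplings}
\label{sec:couplings}

In this section we recall the BCC and derive the two consequences of it
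that we need. Functors $\Pos\to\Pos$ are always locally monotone. Sets are
regarded as discrete posets, and $|X|$ is the underlying set of $X$. For a
set $A$, the \emph{power} $(-)^A$ carries the pointwise order. A functor
is \emph{$\kappa$-accessible}, for a regular cardinal $\kappa$, if it
preserves $\kappa$-filtered colimits, and \emph{finitary} if
$\kappa=\omega$. Colimits of functors are formed pointwise.

\begin{definition}
A square of monotone maps
$$
\xymatrix{
P\ar[r]^-{p_1}\ar[d]_{p_0}\ar@{}[dr]|{\nearrow} & Z\ar[d]^{g}\\
Y\ar[r]_-{f} & X
}
$$
with $fp_0\le gp_1$ is \emph{exact} if, whenever $fy\le gz$, there is
$w\in P$ with $y\le p_0w$ and $p_1w\le z$. A functor satisfies the
\emph{BCC} if it maps exact squares to exact squares.
\end{definition}

By the Extension Theorem \cite[Theorem~5.3]{bkpv}, in its version for
posets, $T$ extends to a 2-functor on posets and monotone relations iff it
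satisfies the BCC.

\begin{definition}
A \emph{shape} of $T$ is a pair $(A,a)$ with $A$ a set and $a\in TA$. A
\emph{coupling} from $(A,a)$ to $(B,b)$ consists of a shape $(W,w)$ and
maps $p:W\to A$, $q:W\to B$ with
$$
a\le Tp(w)\qquad\mbox{and}\qquad Tq(w)\le b .
$$
\end{definition}

\begin{lemma}\label{lem:coupling}
Let $T$ satisfy the BCC.
\begin{enumerate}
\item Every element of $TX$ is $Tx(a)$ for a shape $(A,a)$ and some
  $x\in X^A$. One can take $A=|X|$. If $T$ is $\kappa$-accessible, one can
  take $A$ of size less than $\kappa$.
\item Let $(A,a)$, $(B,b)$ be shapes, $x\in X^A$ and $y\in X^B$. Then
  $Tx(a)\le Ty(b)$ iff there is a coupling from $(A,a)$ to $(B,b)$ with
  $xp\le yq$. One can take $W\subseteq A\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e:|X|\to X$ be the identity on elements. The square with
$p_0=p_1=e$ and $f=g=1_X$ is exact. So for $t\in TX$ there is $a$ with
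$t\le Te(a)\le t$. If $T$ is $\kappa$-accessible, first write $X$ as the
$\kappa$-filtered colimit of its subposets of size less than $\kappa$.

(2) The set $W=\{(i,j)\mid xi\le yj\}$ with its projections forms an exact
square over $x$ and $y$. Its image under $T$ is exact, which yields $w$.
Conversely, a coupling with $xp\le yq$ gives
$Tx(a)\le T(xp)(w)\le T(yq)(w)\le Ty(b)$.
\end{proof}

Couplings compose, though not canonically. The next lemma makes all the
choices at once, following the familiar pyramid that composes a string of
spans. We write paths in a graph from left to right and regard vertices as
paths of length~$0$.

\begin{lemma}\label{lem:pyramid}
Let $T$ satisfy the BCC. Let $\Gamma$ be a directed graph whose vertices
are labelled by shapes, and whose edges are labelled by couplings from the
source shape to the target shape. Then the labelling extends to all paths
as follows.
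\begin{enumerate}
\item Every path $\pi$ has a shape $(W_\pi,w_\pi)$.
\item Every nonempty path $\pi$ has maps $p_\pi,q_\pi$ that make
  $(W_\pi,w_\pi)$ a coupling from the shape of $\pi$ without its last edge
  to the shape of $\pi$ without its first edge.
\item For every path $e\pi e'$, where $e,e'$ are edges,
  \begin{equation}\label{eq:pyramid}
    q_{e\pi}\,p_{e\pi e'}=p_{\pi e'}\,q_{e\pi e'}
    \;:\;W_{e\pi e'}\to W_\pi .
  \end{equation}
\end{enumerate}
If the given sets have size less than an infinite cardinal $\kappa$, then
so do all $W_\pi$.
\end{lemma}

\begin{proof}
We use induction on the length. Paths of length $0$ and $1$ are already
labelled. For a path $e\pi e'$, the induction hypothesis gives
$$
Tq_{e\pi}(w_{e\pi})\;\le\; w_\pi\;\le\; Tp_{\pi e'}(w_{\pi e'})
$$
in $TW_\pi$. Lemma~\ref{lem:coupling}(2) provides a coupling from the
shape of $e\pi$ to that of $\pi e'$, carried by a subset of
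$W_{e\pi}\times W_{\pi e'}$, with $q_{e\pi}p\le p_{\pi e'}q$. This is an
equality because $W_\pi$ is discrete.
\end{proof}

\section{The structure theorem for posets}
\label{sec:pos}

We introduce three constructions that preserve the BCC and prove that they
generate it.

\begin{definition}
Let $c\mapsto F_c$, $m\mapsto F_m$ be a diagram of functors $\Pos\to\Pos$
and natural transformations, indexed by a small category. Consider two
preorders on the disjoint union of the sets $F_cX$:
\begin{align*}
(c,r)\le_{\downarrow}(d,s)&\quad\mbox{iff}\quad
  r\le F_m(s)\mbox{ for some }m:d\to c,\\
(c,r)\le_{\uparrow}(d,s)&\quad\mbox{iff}\quad
  F_m(r)\le s\mbox{ for some }m:c\to d .
\end{align*}
Their quotient posets define functors $\Pos\to\Pos$, the \emph{lower
colimit} and the \emph{upper colimit} of the diagram.
\end{definition}

These are the lax and oplax colimits in the 2-category $\Pos$. Our names
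come from Example~\ref{ex:LU}. As usual, $T$ is a \emph{retract} of $E$ if
there are natural transformations $i:T\to E$ and $r:E\to T$ with $ri=1$.

\begin{lemma}\label{lem:closure}
Powers satisfy the BCC. Functors satisfying the BCC are closed under lower
colimits, upper colimits and retracts.
\end{lemma}

\begin{proof}
Fix an exact square $(p_0,p_1,f,g)$. For a power, choose a witness in $P$
at each coordinate.

For a lower colimit, let $y\in F_cY$, $z\in F_dZ$ and $m:d\to c$ satisfy
$F_cf(y)\le F_m(F_dg(z))$. By naturality the right side is $F_cg(F_mz)$.
The BCC for $F_c$ gives $w\in F_cP$ with $y\le F_cp_0(w)$ and
$F_cp_1(w)\le F_mz$. So $(c,w)$ is the required witness. Upper colimits
are dual.

Let $T$ be a retract of $E$ and $Tf(y)\le Tg(z)$. Then
$Ef(iy)\le Eg(iz)$. If $w\in EP$ is a witness for this, then $rw$ is a
witness for $y$ and $z$.
\end{proof}

\begin{theorem}\label{th:pos}
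For an accessible functor $T:\Pos\to\Pos$ the following are equivalent:
\begin{enumerate}
\item $T$ has a relation lifting, that is, it satisfies the BCC.
\item $T$ is a retract of a lower colimit of upper colimits of powers.
\item $T$ is a retract of an upper colimit of lower colimits of powers.
\item $T$ belongs to the least class of functors that contains the powers
  and is closed under lower colimits, upper colimits and retracts.
\end{enumerate}
If $T$ is $\kappa$-accessible, the exponents in (2) and (3) can be taken
of size less than $\kappa$.
\end{theorem}

\begin{proof}
Both (2) and (3) imply (4), and (4) implies (1) by
Lemma~\ref{lem:closure}. Passing to the dual
$T^\partial X=(T(X^\op))^\op$ preserves the BCC
\cite[Example~6.1]{bkpv}, fixes the powers, and exchanges lower and upper
colimits. So it remains to prove that (1) implies (2).

Let $T$ be $\kappa$-accessible. Let $\Gamma$ have as vertices all shapes,
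and as edges all couplings, that are carried by cardinals less than
$\kappa$. Label its paths by Lemma~\ref{lem:pyramid}.

\medskip\noindent\emph{The upper colimits.}
For a vertex $v$, the paths starting at $v$ form a tree under extension.
Assign to $\pi$ the power $(-)^{W_\pi}$, and to the step from $\pi$ to
$\pi e'$ precomposition with $p_{\pi e'}$. Let $F_v$ be the upper colimit
of this diagram. Thus $F_vX$ consists of pairs $(\pi,z)$ with
$z\in X^{W_\pi}$. Its order is generated by the pointwise order for each
fixed $\pi$ and by the steps
\begin{equation}\label{eq:step}
(\pi,z)\le(\pi e',z\,p_{\pi e'}).
\end{equation}

\medskip\noindent\emph{The lower colimit.}
For an edge $e$ from $v$ to $v'$ define $F_e:F_{v'}\to F_v$ by
$$
F_e(\pi,z)=(e\pi,z\,q_{e\pi}).
$$
This is natural in $X$ and preserves the pointwise order. It also
preserves~\eqref{eq:step}, since by~\eqref{eq:pyramid}
$$
(e\pi,z\,q_{e\pi})\le(e\pi e',z\,q_{e\pi}p_{e\pi e'})
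=(e\pi e',z\,p_{\pi e'}q_{e\pi e'})=F_e(\pi e',z\,p_{\pi e'}).
$$
So the $F_v$ and $F_e$ form a diagram on the opposite of the free category
on $\Gamma$. Let $E$ be its lower colimit.

\medskip\noindent\emph{The retraction.}
Put $r(\pi,z)=Tz(w_\pi)$. This is natural in $X$ and monotone in $z$. From
$w_\pi\le Tp_{\pi e'}(w_{\pi e'})$ we see that $r$
preserves~\eqref{eq:step}, so $r$ is monotone on each $F_vX$. From
$Tq_{e\pi}(w_{e\pi})\le w_\pi$ we get $rF_e(\pi,z)\le r(\pi,z)$. Hence $r$
preserves $\le_\downarrow$ and defines a natural transformation $E\to T$.

\medskip\noindent\emph{The section.}
By Lemma~\ref{lem:coupling}(1), each $t\in TX$ is $Tx(a)$ for some vertex
$v=(A,a)$. Let $i(t)$ be the class of $(v,x)\in F_vX$, where $v$ is read
as a path of length $0$. Suppose $Tx(a)\le Ty(b)$, with $v'=(B,b)$. By
Lemma~\ref{lem:coupling}(2) there is an edge $e$ from $v$ to $v'$ with
$xp_e\le yq_e$. Then in $F_vX$ we have
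$$
(v,x)\le(e,xp_e)\le(e,yq_e)=F_e(v',y),
$$
so $(v,x)\le_\downarrow(v',y)$. Therefore $i$ is well defined and
monotone. It is natural because $Tf(Tx(a))=T(fx)(a)$. Finally,
$ri(t)=Tx(a)=t$.
\end{proof}

\begin{remark}
Suppose $T$ satisfies the BCC but is not accessible. The elements $Tx(a)$
with $A$ of size less than $\kappa$ form a subfunctor $T_\kappa$, and $T$
is the increasing union of these. The proof above exhibits each $T_\kappa$
as a retract of the form~(2).
\end{remark}

\section{The structure theorem for sets}
\label{sec:set}

Over sets there is no order to record the direction of a coupling, and
groups take over the role of lower and upper colimits.

\subsection{Generic towers}

A category $\J$ has \emph{amalgamation} if every cospan
$b\to a\leftarrow c$ can be completed to a commutative square. A
\emph{tower} $U$ in $\J$ is a diagram $u_0\leftarrow u_1\leftarrow\cdots$,
regarded as a pro-object. Thus an arrow $U\to a$ is an element of
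$\colim_n\J(u_n,a)$, and a morphism of towers $U\to V$ is a compatible
family of arrows $U\to v_m$.

\begin{definition}
A tower $U$ is \emph{generic} if for all $x:U\to a$ and $f:b\to a$ there
is $y:U\to b$ with $fy=x$.
\end{definition}

\begin{lemma}\label{lem:fraisse}
\begin{enumerate}
\item A nonempty countable category with amalgamation has a generic tower.
\item If $U$ and $V$ are generic, $x:U\to a$ and $y:V\to a$, then there is
  an isomorphism $h:U\to V$ with $yh=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with any $u_0$. Each $u_n$ gives rise to countably many cospans
$u_n\to a\leftarrow b$. Schedule them so that each is treated at some
stage $N\ge n$. At that stage, obtain $u_{N+1}\to u_N$ by completing the
cospan $u_N\to u_n\to a\leftarrow b$.

(2) Represent $y$ by $y_0:v_{m_0}\to a$. Lift $x$ along $y_0$, and
represent the lift by $\varphi_0:u_{n_0}\to v_{m_0}$. Lift the projection
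$V\to v_{m_0}$ along $\varphi_0$, and represent the lift by
$\psi_0:v_{m_1}\to u_{n_0}$. By increasing $m_1$ we may assume that
$m_1>m_0$ and that $\varphi_0\psi_0$ is the connecting map of $V$. In the
same way we find $\varphi_1:u_{n_1}\to v_{m_1}$ with $n_1>n_0$ such that
$\psi_0\varphi_1$ is the connecting map of $U$, and so on. The $\varphi_i$
define $h$, the $\psi_i$ define its inverse, and $yh=x$ by the choice of
$\varphi_0$.
\end{proof}

Let $D$ be a diagram of set-valued functors indexed by $\J^\op$, and put
$DU=\colim_n Du_n$. An arrow $x:U\to a$ induces $Dx:Da\to DU$, and the
group $\Aut(U)$ acts on $DU$.

\begin{lemma}\label{lem:colimit}
If $\J$ is connected and $U$ is generic, then
$\colim D\cong DU/\Aut(U)$.
\end{lemma}

\begin{proof}
If an object receives an arrow from $U$, then so does every object joined
to it by an arrow, either by composition or by genericity. Hence every
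object does.

Let $c:DU\to Z$ be $\Aut(U)$-invariant. By Lemma~\ref{lem:fraisse}(2), the
map $c_a=c\cdot Dx$ does not depend on the choice of $x:U\to a$. So the
$c_a$ form a cocone. Conversely, a cocone $(c_a)$ induces a unique
$c:DU\to Z$ with $c\cdot Dx=c_a$ for all $x:U\to a$. For $h\in\Aut(U)$ the
map $c\cdot Dh$ has the same property, so $c$ is invariant. The two
constructions are mutually inverse.
\end{proof}

\subsection{Orbit functors}

We work in the generality of \cite{av}, with set-valued functors on a
locally presentable category $\K$. For $\K=\Set$ the hom-functors are the
powers. Such a functor $T$ preserves weak pullbacks iff, whenever
$Tf(y)=Tg(z)$, the pair $(y,z)$ comes from an element of $TP$, where $P$ is
the pullback of $f$ and $g$.

\begin{definition}
An \emph{orbit functor} is a functor $R/G$, where $R$ is the colimit of an
$\omega$-chain of hom-functors and $G$ is a group of natural automorphisms
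of $R$.
\end{definition}

\begin{theorem}\label{th:set}
For an accessible functor $T:\K\to\Set$ the following are equivalent:
\begin{enumerate}
\item $T$ preserves weak pullbacks.
\item $T$ is a filtered colimit of coproducts of orbit functors.
\item $T$ belongs to the least class of functors that contains the
  hom-functors and is closed under coproducts, filtered colimits and
  quotients by groups of natural automorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) implies (3): clear.

\medskip\noindent
(3) implies (1): Hom-functors preserve pullbacks. In a coproduct, an
equation $Tf(y)=Tg(z)$ holds within one summand. In a filtered colimit it
holds at some stage. In a quotient $F/G$ it says that
$Ff(y)=\gamma(Fg(z))=Fg(\gamma z)$ for some $\gamma\in G$, and a witness
for $(y,\gamma z)$ in $FP$ gives the required one in $FP/G$.

\medskip\noindent
(1) implies (2): Choose $\kappa$ such that $\K$ is locally
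$\kappa$-presentable and $T$ is $\kappa$-accessible. Let $\J$ have as
objects the pairs $(A,a)$, where $a\in TA$ and $A$ ranges over a set of
representatives of the $\kappa$-presentable objects. An arrow
$(B,b)\to(A,a)$ is an $f:B\to A$ with $Tf(b)=a$. Then $T$ is the colimit of
the diagram $D(A,a)=\K(A,-)$ on $\J^\op$.

The category $\J$ has amalgamation. Indeed, given a cospan, form its
pullback $P$ in $\K$. By (1) there is a witness in $TP$. By accessibility
this witness comes from a $\kappa$-presentable object.

Choose a completing square for every cospan in $\J$. Call a subcategory
\emph{closed} if it contains the chosen square of each of its cospans.
Every countable set of arrows lies in a countable closed subcategory, as
one sees by closing it off in $\omega$ steps. So the countable closed
subcategories $\mathscr{I}$ form a directed family with union $\J$, and
$$
T\cong\colim_{\mathscr{I}}\;\colim\,(D|_{\mathscr{I}^\op}).
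$$
Each inner colimit is the coproduct of the colimits over the connected
components of $\mathscr{I}$. Each component is countable and has
amalgamation. By Lemmas~\ref{lem:fraisse} and~\ref{lem:colimit} its colimit
is an orbit functor.
\end{proof}

\section{The classification theorem}
\label{sec:species}

We now show that for finitary set functors of countable size the outer
colimit disappears and the remaining data are unique.

In this section \emph{space} means metrizable Stone space, that is, limit
of a tower of finite sets. The empty space is allowed. We write $C(K,X)$
for the set of locally constant maps $K\to X$. The group $\Homeo(K)$
carries the topology of pointwise convergence on clopen sets. So a subgroup
$G$ is \emph{closed} iff it contains every $h$ with the following property:
for all finite $n$ and $x\in C(K,n)$, there is $g\in G$ with $xh=xg$.

\begin{definition}
A \emph{Stone species} is a functor $S$ from the groupoid of spaces and
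homeomorphisms to $\Set$, such that each $s\in SK$ has a closed stabiliser.
We write $h\cdot s$ for $Sh(s)$. The set functor $\wh S$ sends $X$ to the
set of classes $[s,x]$ of pairs $s\in SK$, $x\in C(K,X)$, where
$$
[s,x]=[s',x']\quad\mbox{iff}\quad
h\cdot s=s'\mbox{ and }x=x'h\mbox{ for some homeomorphism }h:K\to K'.
$$
\end{definition}

Choosing one element $s_i\in SK_i$ in each orbit, with stabiliser $G_i$,
puts $\wh S$ in the form~\eqref{eq:stone}. Joyal's species are the Stone
species that are empty on infinite spaces.

\begin{definition}
A set functor $T$ has \emph{countable fibres} if, for every finite $n$, the
fibres of the map $Tn\to T1$ are countable. A natural transformation is
\emph{weakly cartesian} if its naturality squares are weak pullbacks.
\end{definition}

For a natural transformation $s:C(K,-)\to T$ and a homeomorphism
$h:K\to K'$, define $h\cdot s:C(K',-)\to T$ by $(h\cdot s)(x)=s(xh)$. We
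write $!$ for the map to the one-element set.

\begin{lemma}\label{lem:stone}
Let $T$ be a finitary set functor.
\begin{enumerate}
\item If $T$ preserves weak pullbacks and has countable fibres, then for
  each $t\in T1$ there are a space $K$ and a weakly cartesian
  $s:C(K,-)\to T$ with $s(!)=t$.
\item Let $s:C(K,-)\to T$ and $s':C(K',-)\to T$ be weakly cartesian, and
  let $s(x)=s'(x')$ in $TX$. Then there is a homeomorphism $h:K\to K'$ with
  $h\cdot s=s'$ and $x=x'h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\J$ be the category of pairs $(n,a)$ with $n$ finite and $a\in Tn$, as
in the proof of Theorem~\ref{th:set}. Towers of finite sets and their
morphisms correspond to spaces and continuous maps. If $K=\lim A_n$, then
$C(K,X)=\colim_n X^{A_n}$. By the Yoneda Lemma we obtain the following
dictionary.
\begin{itemize}
\item A tower in $\J$ is a space $K$ with a natural transformation
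  $s:C(K,-)\to T$.
\item An arrow $(K,s)\to(n,a)$ is an $x\in C(K,n)$ with $s(x)=a$.
\item An isomorphism $(K,s)\to(K',s')$ is a homeomorphism $h$ with
  $h\cdot s=s'$.
\end{itemize}
Hence $(K,s)$ is generic iff the naturality squares of $s$ at maps between
finite sets are weak pullbacks.

This condition implies that $s$ is weakly cartesian. Suppose $f:Y\to X$ and
$s(x)=Tf(b)$. As $T$ is finitary, $b$ comes from a finite $B\subseteq Y$.
For the same reason the equation already holds in $TA$ for some finite
$A\subseteq X$ containing $f[B]$ and the image of $x$. Now use the square
at $B\to A$.

For (1), consider the objects of $\J$ lying over $t$. They form a countable
connected component with amalgamation, so Lemma~\ref{lem:fraisse}(1)
applies. For (2), replace $X$ by a finite subset that contains both images
and over which $s(x)=s'(x')$ holds. Then apply Lemma~\ref{lem:fraisse}(2).
\end{proof}

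\begin{theorem}\label{th:species}
For a finitary set functor $T$ with countable fibres the following are
equivalent:
\begin{enumerate}
\item $T$ has a relation lifting, that is, it preserves weak pullbacks.
\item $T\cong\coprod_i C(K_i,-)/G_i$ for spaces $K_i$ and closed subgroups
  $G_i\le\Homeo(K_i)$.
\end{enumerate}
The family $(K_i,G_i)$ is unique up to reindexing and conjugation by
homeomorphisms. Moreover, $S\mapsto\wh S$ is an equivalence from the
category of Stone species to the category of these functors and weakly
cartesian transformations.
\end{theorem}

\begin{proof}
It suffices to prove the last sentence, for functors satisfying (1). The
uniqueness follows from it, since natural isomorphisms are weakly
cartesian.

\medskip\noindent\emph{The functor $S\mapsto\wh S$.}
The functor $\wh S$ is finitary, and it preserves weak pullbacks by
Theorem~\ref{th:set}. It has countable fibres since each $C(K,n)$ is
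countable. A morphism of species $\varphi:S\to S'$ induces
$\wh\varphi[s,x]=[\varphi s,x]$. This is weakly cartesian. Indeed, if
$[\varphi s,x]=[s',fy]$ is witnessed by $h$, then $[s,yh]$ is mapped to
$[s,x]$ by $\wh Sf$ and to $[s',y]$ by $\wh\varphi$.

\medskip\noindent\emph{The inverse.}
Let $S_TK$ be the set of weakly cartesian transformations $C(K,-)\to T$,
with the action defined above. The stabiliser of $s$ consists of the $h$
with $s(xh)=s(x)$ for all $x$, so it is closed. Weakly cartesian
transformations compose, so $T\mapsto S_T$ is a functor.

\medskip\noindent\emph{The counit.}
The map $\wh{S_T}\to T$, $[s,x]\mapsto s(x)$, is well defined and natural
in $X$ and $T$. It is injective by Lemma~\ref{lem:stone}(2). Given
$t\in TX$, Lemma~\ref{lem:stone}(1) gives $s$ with $s(!)=T!(t)$. The
naturality square of $s$ at $!:X\to1$ then gives $x$ with $s(x)=t$. So the
map is also surjective.

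\medskip\noindent\emph{The unit.}
For $s\in SK$ define $\eta s:C(K,-)\to\wh S$ by $x\mapsto[s,x]$. It is
weakly cartesian: if $[s,x]=[s',fy]$ is witnessed by $h$, then $f(yh)=x$
and $[s,yh]=[s',y]$. Clearly $\eta(h\cdot s)=h\cdot\eta s$, and
$\eta:S\to S_{\wh S}$ is natural in $S$.

To see that $\eta$ is surjective, let $\sigma\in S_{\wh S}K'$ and write
$\sigma(!)=[s,!]=(\eta s)(!)$. By Lemma~\ref{lem:stone}(2),
$\sigma=h\cdot\eta s=\eta(h\cdot s)$ for some $h$.

To see that it is injective, let $s,s'\in SK$ with $\eta s=\eta s'$, and
let $G$ be the stabiliser of $s$. For each $x$ there is $h_x\in\Homeo(K)$
with $h_x\cdot s=s'$ and $xh_x=x$. Put $k=h_!$. Given $y\in C(K,n)$, let
$x=yk^{-1}$ and $g=k^{-1}h_x$. Then $g\in G$ and $yg=xh_x=yk^{-1}$. Since
$G$ is closed, $k^{-1}\in G$. Hence $s'=k\cdot s=s$.
\end{proof}

The nonempty finite powerset functor turns out to be the smallest
non-analytic functor with a relation lifting.

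\begin{corollary}\label{cor:gap}
Let $T$ be finitary and preserve finite sets and weak pullbacks. Then $T$
is analytic, or its value at each $n\ge1$ has at least $2^n-1$ elements. In
particular, a quotient of a finite coproduct of finite powers has a
relation lifting iff it is analytic.
\end{corollary}

\begin{proof}
If all $K_i$ are finite, $T$ is analytic. An infinite $K_i$ has a locally
constant map onto each nonempty subset of $n$, and maps with different
images lie in different orbits. For the last claim, the size of $Tn$ is
bounded by a polynomial in $n$.
\end{proof}

The classification transfers to the functors on posets that preserve
discreteness. By \cite{bkv}, extending a set functor to posets turns weak
pullback preservation into the BCC. We can now say what the extension is.

\begin{corollary}\label{cor:discrete}
Let $T:\Pos\to\Pos$ be finitary and restrict to a set functor $T_0$ with
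countable fibres. Then $T$ satisfies the BCC iff it is a coproduct of
functors that send $X$ to the quotient poset of $C(K,|X|)$ under the
preorder
$$
x\preceq y\quad\mbox{iff}\quad x\le yg\mbox{ pointwise, for some }g\in G,
$$
where $K$ is a space and $G\le\Homeo(K)$.
\end{corollary}

\begin{proof}
The functor $C(K,-)$ with the pointwise order satisfies the BCC, by
choosing a witness on each piece of a finite clopen partition. The quotient
is a lower colimit indexed by $G$, and a coproduct is a lower colimit
indexed by a set. So Lemma~\ref{lem:closure} applies.

Conversely, let $T$ satisfy the BCC. By Lemma~\ref{lem:coupling}(2), $T_0$
preserves weak pullbacks, so it has the form~\eqref{eq:stone}. By
Lemma~\ref{lem:coupling}(1), $T_0|X|\to TX$ is onto. Let
$W\subseteq|X|\times|X|$ be the order relation, with projections $p,q$. By
Lemma~\ref{lem:coupling}(2), the images of $[x]$ and $[y]$ are in the order
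of $TX$ iff $[x]=[pz]$ and $[y]=[qz]$ for some $[z]\in T_0W$. This says
that they lie in the same summand and $x\preceq y$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}\label{ex:LU}
Consider the diagram of all finite powers, with precomposition by arbitrary
maps. In its lower colimit, $x\le y$ iff every value of $x$ is below some
value of $y$. This is the functor $\LL_\omega$ of finitely generated
lowersets. The upper colimit is the functor $\UU_\omega$ of finitely
generated uppersets, ordered by reverse inclusion.
\end{example}

\begin{example}
Both kinds of colimit are needed in Theorem~\ref{th:pos}. Let
$Y\subseteq X$ be sets. In a lower colimit of powers, an element below a
$Y$-valued tuple is itself $Y$-valued. So the image of $TY$ in $TX$ is a
lowerset, and this property passes to retracts. Dually, the image is an
upperset for retracts of upper colimits of powers. The functor
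$\LL_\omega+\UU_\omega$ has neither property, since $\{0\}\le\{0,1\}$ in
the first summand and $\{0,1\}\le\{0\}$ in the second.
\end{example}

\begin{example}
Some instances of Theorem~\ref{th:species}:
\begin{center}
\begin{tabular}{lll}
$K$ & $G$ & $C(K,X)/G$\\ \hline
$n$ & trivial & $n$-tuples\\
$n$ & all permutations & multisets of size $n$\\
Cantor space & all homeomorphisms & nonempty finite subsets\\
Cantor space & order-preserving ones & nonempty lists modulo $xx=x$\\
Cantor space & measure-preserving ones & rational distributions
\end{tabular}
\end{center}
The third row holds because all nonempty clopen subsets of the Cantor space
are homeomorphic. The fourth holds because all nonempty clopen intervals
are order-isomorphic. In the last row, $K$ is dual to the algebra generated
by the intervals $[p,q)\subseteq[0,1)$ with rational endpoints, with
Lebesgue measure. Two step functions with the same distribution differ by
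an exchange of such intervals.

Allowing real endpoints gives all finitely supported distributions, on a
Stone space that is no longer metrizable. By Corollary~\ref{cor:discrete},
the third row extends to posets as the nonempty finitely generated convex
powerset.
\end{example}

\begin{example}
Let $M$ be a countably infinite first-order structure, $K$ the one-point
compactification of its universe, and $G=\Aut(M)$. Then $C(K,X)/G$ consists
of the almost constant $X$-colourings of $M$ up to automorphism. By
Theorem~\ref{th:species}, this functor determines the permutation group
$\Aut(M)$ up to conjugacy. So every closed permutation group of a countably
infinite set occurs as an invariant of a functor with a relation lifting.
\end{example}

The last example shows that countability is needed in
Theorem~\ref{th:species}, even if arbitrary Stone spaces are allowed. It
also shows that the outer colimit in Theorem~\ref{th:set}(2) cannot be
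omitted.

\begin{proposition}\label{prop:aleph1}
There is a finitary set functor $T$ that preserves weak pullbacks, has at
most $\aleph_1$ elements on each finite set, and is not of the form $R/H$
for any pullback-preserving functor $R$ and group $H$ of natural
automorphisms.
\end{proposition}

\begin{proof}
Take an Aronszajn tree in which every node has extensions at all higher
levels \cite{kunen}. Its levels $N_\alpha$, $\alpha<\omega_1$, are
countable and nonempty, and it has no cofinal branch. Let $V_\alpha$ be the
vector space over $\mathbb{F}_2$ with basis $N_\alpha$. Restriction induces
linear surjections $\rho:V_\beta\to V_\alpha$ for $\alpha\le\beta$.

The limit of this system is $0$. For a compatible family $(v_\alpha)$, the
size of the support of $v_\alpha$ is nondecreasing in $\alpha$, hence
eventually constant. From then on restriction maps supports bijectively to
supports. If they were nonempty, we would obtain a cofinal branch.

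\medskip\noindent\emph{The functor.}
Let $K_\beta$ be the one-point compactification of the discrete set
$\coprod_{\alpha\le\beta}V_\alpha$. Let $v\in V_\beta$ act on it by
translating each $V_\alpha$ by $\rho v$. For $\beta\le\beta'$, extend a
colouring of $K_\beta$ to $K_{\beta'}$ by its value at infinity. Since
$\rho$ is onto, this induces a map on orbits. Put
$$
T=\colim_{\beta<\omega_1}C(K_\beta,-)/V_\beta .
$$
Then $T$ is finitary, has the stated size, and $T1$ is a singleton. It
preserves weak pullbacks by Theorem~\ref{th:set}.

\medskip\noindent\emph{The obstruction.}
Suppose $T=R/H$. Pass to the fibre of $R$ over one element of $R1$, and to
the stabiliser of that element. We may thus assume that $R$ preserves
finite products.

Let $P_\alpha\subseteq R2$ be the $H$-orbit corresponding to the
characteristic functions of single points of $V_\alpha$. Given
$r_i\in P_{\alpha_i}$ for $i=1,\dots,k$, the tuple $(r_1,\dots,r_k)$ is an
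element of $R(2^k)$. Its class in $T(2^k)$ is represented by the
characteristic functions of points $v_i\in V_{\alpha_i}$, which are unique
up to a simultaneous translation. So for $\alpha_1\le\alpha_2$ the element
$$
d(r_1,r_2)=v_1+\rho v_2\in V_{\alpha_1}
$$
is well defined and $H$-invariant. Taking $k=3$ and
$\alpha_1\le\alpha_2\le\alpha_3$ gives
$$
d(r_1,r_3)=d(r_1,r_2)+\rho\,d(r_2,r_3).
$$

Two distinct points of $V_0$ define an element of $T(2\times2)$. Lifting it
to $R$ gives $r_0,r_0'\in P_0$ with $d(r_0,r_0')\ne0$. Choose $h\in H$ with
$hr_0=r_0'$, choose any $r_\alpha\in P_\alpha$ for $\alpha>0$, and put
$u_\alpha=d(r_\alpha,hr_\alpha)$. For $\alpha\le\beta$, compute
$d(r_\alpha,hr_\beta)$ once through $hr_\alpha$ and once through $r_\beta$:
$$
u_\alpha+d(r_\alpha,r_\beta)=d(r_\alpha,hr_\beta)
=d(r_\alpha,r_\beta)+\rho u_\beta .
$$
So $(u_\alpha)$ is a compatible family with $u_0\ne0$, a contradiction.
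\end{proof}

\section{An Application: Moss's Coalgebraic Logic}
\label{sec:logic}

\subsection{Subformulas over posets}

A formula $\nabla\alpha$ of Moss's logic over posets has its argument
$\alpha$ in $T^\partial$ applied to the poset of formulas \cite{bkpv}. To
speak of its immediate subformulas, one needs a least finite subposet from
which $\alpha$ comes, called its \emph{base}.

B\'{\i}lkov\'{a} and Dost\'{a}l \cite{bd} proved a Hennessy-Milner theorem
and a completeness theorem for the finitary logic. Besides the BCC, they
require that the finitary part of $T^\partial$ preserve finite
intersections, which provides bases. We show that this second hypothesis
follows from the first.

\begin{theorem}\label{th:bases}
Let $T:\Pos\to\Pos$ satisfy the BCC, and let $Y,Z$ be finite subposets of
$X$. If $t\in TX$ lies in the images of $TY$ and of $TZ$, then it lies in
the image of $T(Y\cap Z)$.
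\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coupling}(1), $t=Ty(a)=Tz(b)$, where $y:|Y|\to X$ and
$z:|Z|\to X$ are the inclusions. By Lemma~\ref{lem:coupling}(2) there are
couplings $e$ from $(|Y|,a)$ to $(|Z|,b)$ and $e'$ in the opposite
direction, with
\begin{equation}\label{eq:loop}
yp_e\le zq_e\qquad\mbox{and}\qquad zp_{e'}\le yq_{e'} .
\end{equation}
Apply Lemma~\ref{lem:pyramid} to the graph with these two edges. Let
$\pi=ee'ee'\cdots$ be the path of length $N$, where $N$ is the size of
$Y\cup Z$.

By~\eqref{eq:pyramid}, the maps $p$ and $q$ determine a unique map from
$W_\pi$ to the set labelling each segment of $\pi$, and these maps are
compatible. Take the map to the $i$-th vertex and compose it with $y$ or
$z$. This gives $x_i:W_\pi\to X$ for $0\le i\le N$, with values in $Y$ for
even $i$ and in $Z$ for odd $i$.

Both $x_i$ and $x_{i+1}$ factor through the set labelling the edge between
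the two vertices. So $x_i\le x_{i+1}$ by~\eqref{eq:loop}. The map to the
first vertex is a composite of $p$'s, and the map to the last is a
composite of $q$'s. Hence
$$
t\le Tx_0(w_\pi)\qquad\mbox{and}\qquad Tx_N(w_\pi)\le t .
$$

For each $k\in W_\pi$, the chain $x_0k\le\dots\le x_Nk$ has $N+1$ terms in
a poset with $N$ elements. So two consecutive terms are equal, and their
common value $xk$ lies in $Y\cap Z$. This defines $x:W_\pi\to Y\cap Z$ with
$x_0\le x\le x_N$. Therefore $t\le Tx(w_\pi)\le t$.
\end{proof}

\begin{corollary}
If $T$ satisfies the BCC, then the finitary parts of $T$ and $T^\partial$
preserve finite intersections, and each of their elements has a base.
\end{corollary}

\begin{proof}
Both functors satisfy the BCC, so they preserve order-embeddings
\cite[Remark~5.2]{bkpv}. An element of the finitary part that comes from
two subposets comes from a finite subposet of each. By
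Theorem~\ref{th:bases} it comes from their intersection. A finite subposet
of least size from which it comes is therefore contained in all others.
\end{proof}

Finiteness is essential here. For the full lowerset functor, the lowerset
$\omega$ of the chain $\omega$ is generated by the even numbers and also by
the odd numbers.

\subsection{Bisimilarity as isomorphism}

Let $T=C(K,-)/G$ on $\Set$. The lifting $\ol TR$ of a relation
$R\subseteq X\times Y$ is the image of $TR$ in $TX\times TY$. Hence
\begin{equation}\label{eq:lifting}
([x],[y])\in\ol TR\quad\mbox{iff}\quad
\exists g\in G\;\;\forall k\in K.\;\;(xk,\,ygk)\in R .
\end{equation}
In particular, a state satisfies $\nabla[\alpha]$ iff, after a symmetry,
its successor at each position $k$ satisfies the formula $\alpha k$. By
Theorem~\ref{th:species} this describes $\nabla$, summand by summand, for
every finitary functor with countable fibres and a relation lifting.

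Given a coalgebra $\xi:X\to TX$, choose a representative
$\tilde\xi(x)\in C(K,X)$ of each $\xi(x)$. The \emph{unravelling} of a
state $x$ is the map $u_x:K^*\to X$ on finite words given by
$$
u_x(\varepsilon)=x,\qquad u_x(\sigma k)=\tilde\xi(u_x\sigma)(k).
$$
Let $G^{\wr}$ be the group of automorphisms $\gamma$ of the tree $K^*$ of
the form $\gamma(\sigma k)=\gamma(\sigma)\,g_\sigma(k)$, with all
$g_\sigma\in G$.

\begin{proposition}
Let $X,Y$ be $T$-coalgebras and $R\subseteq X\times Y$. States $x$ and $y$
are related by a bisimulation contained in $R$ iff there is
$\gamma\in G^{\wr}$ with $(u_x\sigma,u_y\gamma\sigma)\in R$ for all
$\sigma\in K^*$.
\end{proposition}

\begin{proof}
Given a bisimulation $B\subseteq R$ containing $(x,y)$, define $\gamma$ by
induction on the length of words. If $(u_x\sigma,u_y\gamma\sigma)\in B$,
then \eqref{eq:lifting} gives $g_\sigma$ with
$(u_x(\sigma k),u_y(\gamma(\sigma)g_\sigma(k)))\in B$ for all $k$.
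Conversely, given $\gamma$, the pairs $(u_x\sigma,u_y\gamma\sigma)$ form a
bisimulation, with the $g_\sigma$ as witnesses in~\eqref{eq:lifting}.
\end{proof}

Take for $R$ the relation of satisfying the same atomic propositions. Then
two states are bisimilar iff their coloured unravellings lie in one
$G^{\wr}$-orbit. This is a uniform counterpart of the $\omega$-expansion of
Kripke models used by Janin and Walukiewicz \cite{jw}.

\section{Conclusions}
\label{sec:conclusions}

Theorems~\ref{th:pos} and~\ref{th:set} replace a preservation condition by
a list of constructions. A property of accessible functors with relation
liftings can now be proved by checking it for powers and showing that it
survives these constructions. The two settings differ in an unexpected way.
Over sets, a single group quotient suffices for finitary functors with
countable fibres, but not at $\aleph_1$. Over posets, one normal form works
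at every cardinality.

The normal form over posets is not unique. We have a canonical
classification there only for functors that preserve discreteness
(Corollary~\ref{cor:discrete}), and we leave open what the ordered analogue
of a Stone species is in general. We also leave open the extension to
categories enriched in a quantale. There relations need not be represented
by spans of sets, so couplings would have to be replaced by something else.

\end{document}
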